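\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\bd}{\mathbf d}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\hi}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[The instability threshold of nonrotating stars]{On the threshold of nonlinear instability for nonrotating stars}
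\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which small radial perturbations of a linearly unstable Euler--Poisson star move away from it. The pressure law belongs to a smooth class containing the polytropes, and the star has $n\ge1$ growing modes; it may lie at a mass extremum. We construct a locally invariant Lipschitz graph of codimension $n$ and prove that every perturbation off this graph escapes, in a time logarithmic in its distance from the graph. Outside an exponentially thin layer around the graph, the solution remains classical until its density has moved a fixed distance in $L^1$. With one growing mode, the escape time is determined up to an additive constant. No existence hypothesis is made. When the mass derivative is nonzero, this gives strong-to-weak instability for the entire lower-energy class and the entire unstable cone, which Lin and Wu left open. For Lane--Emden stars, the side of the graph decides between permanent expansion and a compression that quadruples the binding energy unless the solution ends first.
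\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model, equilibria, and the unstable index}
The density $\rho\ge0$, velocity $u$, and gravitational potential $V$ of a barotropic star in $\mathbb R^3$ obey
\begin{equation}\label{EP}
\rho_t+\nabla\cdot(\rho u)=0,\qquad
\rho(u_t+u\cdot\nabla u)=-\nabla P(\rho)-\rho\nabla V,\qquad
V=-|x|^{-1}*\rho .
\end{equation}
Throughout the paper,
\begin{equation}\label{P}
P(0)=0,\qquad P'(\rho)=\rho^{\gamma_0-1}\Omega(\rho^{\gamma_0-1}),\qquad
0<\Omega\in C^\infty([0,\infty)),\qquad \tfrac65<\gamma_0<2 .
\end{equation}
This allows every smooth law with $P'>0$ that is polytropic with exponent $\gamma_0$ near vacuum. Define $\Phi$ by $\Phi''(\rho)=P'(\rho)/\rho$ and $\Phi(0)=\Phi'(0)=0$.

Let $(\rho_\mu,0)$ be the compactly supported radial equilibrium with central density $\mu$, taken from the family in \cite{LZ}. It fills the ball $S_\mu$ of radius $R=R_\mu$ and has mass $M(\mu)$. Let $X_\mu$ be the space of radial functions in $L^2(S_\mu,\Phi''(\rho_\mu)dx)$, and put $L_\mu\varsigma=\Phi''(\rho_\mu)\varsigma-|x|^{-1}*\varsigma$. We need the following part of the linear theory.

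\begin{theorem}[Lin--Zeng \cite{LZ}]\label{thm:LZ}
The number $n^u(\mu)$ of growing modes at $(\rho_\mu,0)$ is finite and equals the negative index of $\langle L_\mu\varsigma,\varsigma\rangle$ on $\{\varsigma\in X_\mu:\int\varsigma\,dx=0\}$. If $\varsigma\in X_\mu$ and $L_\mu\varsigma$ is constant on $S_\mu$, then $\varsigma$ is a multiple of $\partial_\mu\rho_\mu$. For the Lane--Emden stars, $P=C_\gamma\rho^\gamma$, with $6/5<\gamma<4/3$, one has $n^u(\mu)=1$ and $M'(\mu)<0$.
\end{theorem}

\subsection{Context and main results}
Nonlinear stability on the stable branch is due to Lin, Wang, and Zhu \cite{LWZ}. For unstable Lane--Emden stars, Jang \cite{Jang} showed that data placed along the growing mode, and small in a high-order norm, reach a fixed size in a low-order norm. This is called strong-to-weak instability.

Lin and Wu \cite{LW} considered larger sets of data. Assuming $n^u(\mu)>0$ and $M'(\mu)\ne0$, they proved that the Lagrangian map leaves a $W^{1,\infty}$ neighborhood of the identity in two situations: the energy is below that of the star, or the data lie in a fixed cone around the unstable subspace \cite[Theorems~4.1 and~4.4]{LW}. Both theorems assume that the solution exists until the escape time. Their unconditional result \cite[Theorem~4.9]{LW} concerns polytropes and detects escape only in a high-order norm. In \cite[Remark~4.11]{LW} they explain why their method does not give strong-to-weak instability for either full class.

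Write $Z$ for the perturbation and $\lambda_1\le\dots\le\lambda_n$ for the linear growth rates, where $n=n^u(\mu)\ge1$. Our results, stated precisely in Section~\ref{sec:main}, are as follows.

\subsubsection*{The threshold}
There is a locally invariant Lipschitz graph $\cM$ of codimension $n$ such that \emph{every} small datum off $\cM$ escapes (Theorem~\ref{thm:threshold}). In particular, an open and dense set of perturbations escapes. There is no energy, cone, or existence hypothesis, and $M'(\mu)$ may vanish.

\subsubsection*{Escape in weak norms}
Consider a datum of size $\eps$ at distance $d_0$ from $\cM$, and suppose $M'(\mu)\ne0$. If $d_0\ge e^{-c/\eps}$, the solution stays classical until $\|\rho-\rho_\mu\|_{L^1}$ reaches a fixed size of order $\delta$. This happens at a time $T$ with
\[
\lambda_n^{-1}\log(\delta/d_0)-C\le T\le\lambda_1^{-1}\log(\delta/d_0)+C .
\]
Data on $\cM$ remain of size $O(\eps)$ for a time $c/\eps$. There is a similar statement when $M'(\mu)=0$ (Theorem~\ref{thm:weak}). For $M'(\mu)\neq0$, no lower-energy or cone datum is exceptional, so both classes of \cite{LW} are unconditionally strong-to-weak unstable (Corollary~\ref{cor:LW}).

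\subsubsection*{The two sides of the threshold}
For Lane--Emden stars, $\cM$ is a hypersurface. Solutions ejected on one side never return, and they expand at least linearly for as long as they exist. On the other side the binding energy reaches four times its equilibrium value in bounded time, unless the solution ends earlier (Theorem~\ref{thm:LE}). The energy may exceed that of the star.

\subsubsection*{Comparison with other work}
Chen and Lin \cite{CL1} recently constructed the $n$-dimensional stable and unstable manifolds, for analytic pressure laws and in the absence of a zero mode. They also sharpened the lower-energy time bound of \cite{LW}. For solutions that exist with small deformation, their estimate (1.7) yields the time bound in Corollary~\ref{cor:LW}(i). What is new in that part of the corollary is that the solution exists until it has escaped in weak norms. Cheng, Cheng, and Lin \cite{CCL} found expanding solutions below the Lane--Emden energy. Theorem~\ref{thm:LE} uses their variational characterization of the star.

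We do not decide the fate of the data in the exponentially thin layer. That would require control of small solutions for arbitrarily long times. Nor do we prove gravitational collapse. The conditional theorems of \cite{LW} allow $C^1$ pressure laws and rough solutions, and we do not treat that generality.

\subsubsection*{Key analytical ingredients}
The equation loses derivatives, so the usual cutoff of the nonlinearity does not produce a center-stable manifold. We leave the nonlinearity alone and add a damping term, built from the nearest-point projection in the energy norm onto a ball of the high-order norm. This term vanishes near the star, is monotone in the energy norm, and confines the high-order norm. The cone and topological arguments familiar from Bates--Jones \cite{BJ} then apply. Modifying an equation outside a bounded set of a stronger norm is an idea from inertial manifold theory \cite{MPS}. For other quasilinear invariant manifold theorems see \cite{SZ,Zum}, and for the threshold picture in dispersive equations see \cite{NS}.

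The second ingredient is a high-order energy inequality whose growth rate contains a positive power of the low-order norm. We prove it in Sobolev spaces attached to a Jacobi operator. Such spaces, with the same pressure class, were used by Chen and Lin \cite{CL2} for expanding flows. The boundary cancellation \eqref{Np} goes back to Makino \cite{Mak}. Earlier local theories are in \cite{GL,LXZ}; the one needed here is proved below. The argument for Theorem~\ref{thm:LE} differentiates the square root of the moment of inertia, as Duyckaerts and Roudenko \cite{DR} did for the Schr\"odinger equation.

\subsection{Organization of the paper}
Section~\ref{sec:lag} reduces the radial problem to a degenerate wave equation. Section~\ref{sec:abs} constructs the threshold under abstract hypotheses, and Section~\ref{sec:main} states the theorems. Weighted estimates are collected in Section~\ref{sec:tech}. The theorems are proved in Section~\ref{sec:proofs}, and the nonlinear estimates in Section~\ref{sec:N}.

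\subsection{Notation}
Set
\[
\alpha=\frac1{\gamma_0-1}\in(1,5),\qquad s=\frac{|x|^2}{R^2},\qquad
\sigma=s(1-s),\qquad w=s^{3/2}(1-s)^\alpha .
\]
On functions of $s$ a prime means $\partial_s$. A dot means $d/dt$. For integers $j\ge0$, let $\cH^j$ consist of the $f\in H^j_{\rm loc}(0,1)$ with
\[
\|f\|_j^2:=\sum_{i\le j}\int_0^1|f^{(i)}|^2\sigma^iw\,ds<\infty .
\]
On $\cH^0$ we use the equivalent inner product
\[
[f,\psi]=\int_{S_\mu}\rho_\mu|x|^2f\psi\,dx=\int_0^1f\psi\,\varpi\,ds,\qquad
\varpi=2\pi R^5s^{3/2}\rho_\mu\asymp w .
\]
Let $k$ be the least even integer greater than $\alpha+4$. Then $k=6$ if $\alpha<2$, and $k\le\alpha+6$ always. Hence
\begin{equation}\label{k}
k-3>\nu_*:=\max\{5/2,\alpha+1\},\qquad k<3\alpha+3 .
\end{equation}
The phase space is $\cX=\cH^{k+1}\times\cH^k$ and the energy space is $\cX_0=\cH^1\times\cH^0$. The space $\cX$ contains all pairs of functions smooth on $[0,1]$; there are no compatibility conditions. Positive constants $c,C$ depend only on $P$ and $\mu$.

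\section{Lagrangian Formulation and Quasilinear Structure}\label{sec:lag}
Write the radial flow map on $S_\mu$ as $X(t,x)=(1+y(t,s))x$, and put
\[
b=1+y,\qquad a=1+y+2sy',\qquad J=\det DX=ab^2 .
\]
Then $\rho\circ X=\rho_\mu/J$ and $u\circ X=y_tx$. Let $m_\mu(r)$ be the equilibrium mass inside radius $r=|x|$, and let $\Gamma=m_\mu/r^3$. Since $r^{-1}\partial_r=2R^{-2}\partial_s$, the momentum equation and hydrostatic balance read
\begin{equation}\label{lag}
y_{tt}=-\frac{2b^2}{R^2\rho_\mu}\partial_sP(\rho_\mu/J)-\frac\Gamma{b^2},\qquad
\Gamma=-\frac2{R^2}\partial_s\Phi'(\rho_\mu).
\end{equation}
Define
\[
\phi=\frac{\rho_\mu^{1/\alpha}}{1-s},\qquad
\Psi(J)=\phi J^{1-\gamma_0}\,\Omega\bigl((1-s)\phi J^{1-\gamma_0}\bigr),
\]
so that $P'(\rho_\mu/J)=(1-s)\Psi(J)$. The functions $\phi$ and $\Gamma$ are positive and $C^1$ on $[0,1]$ by Lemma~\ref{lem:star}. Using $J'=b^2(2sy''+5y')+4sb\,y'^2$, we obtain
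\begin{equation}\label{quasi}
y_{tt}=A\sigma y''+F,
\end{equation}
where
\[
A=\frac{4\Psi(J)}{R^2a^2},\qquad
F=A\Bigl(\frac52(1-s)y'+\frac{2\sigma y'^2}b\Bigr)
+\Gamma\Bigl(\frac{\Psi(J)}{a\Psi(1)}-\frac1{b^2}\Bigr).
\]
After extending $\Omega$ smoothly past $0$, we regard $A$ and $F$ as smooth functions of $\xi=(s,\phi,\Gamma)$ and of the small variables $y$ and $p=y'$. A superscript $0$ means evaluation at $y=p=0$. Note that $A^0>0$ and $F^0\equiv0$.

\begin{lemma}[Endpoint identity]\label{lem:end}
Let $\tau=\frac52(1-s)-(\alpha+1)s$. At $s=0$ and at $s=1$, one has $F_p=A\tau$ for all small $(y,p)$.
\end{lemma}
\begin{proof}
At $s=0$ the quantities $a,J,A$ do not depend on $p$, so $F_p=\frac52A$. At $s=1$ we have $\Psi(J)=\Psi(1)J^{1-\gamma_0}$, and hydrostatic balance gives $\Gamma=2\alpha\Psi(1)/R^2$. Therefore
$F_p=-2\gamma_0\Gamma J^{1-\gamma_0}a^{-2}=-\gamma_0\alpha A=-(\alpha+1)A$.
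\end{proof}

We split \eqref{quasi} into its linear and nonlinear parts:
\begin{equation}\label{wave}
y_{tt}+Ly=N(y).
\end{equation}
With $q=-F_y^0$,
\begin{equation}\label{L}
Lf=-A^0\sigma f''-F_p^0f'+qf=-\varpi^{-1}(\varpi A^0\sigma f')'+qf .
\end{equation}
The divergence form follows by linearizing \eqref{lag}, because $A^0\sigma=4sP'(\rho_\mu)/R^2$.

For $Z=(y,v)$ with $v=y_t$, the energy relative to the star is
\[
H(Z)=\frac12[v,v]+\int_{S_\mu}\Bigl(J\Phi(\rho_\mu/J)-\Phi(\rho_\mu)-\frac{\rho_\mu m_\mu}r\Bigl(\frac1b-1\Bigr)\Bigr)dx .
\]
The pressure vanishes at the surface, so integration by parts gives
\begin{equation}\label{DH}
DH(Z)(f,f_1)=[Ly-N(y),f]+[v,f_1].
\end{equation}
By a \emph{solution} we mean a solution of \eqref{wave} with $Z\in C(I;\cX)$. Lemma~\ref{lem:H} gives $\cX\subset C^2[0,1]\times C^1[0,1]$. Thus small solutions are classical solutions of \eqref{EP} with a physical-vacuum boundary, and they conserve $H$.

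\section{A threshold mechanism for quasilinear wave equations}\label{sec:abs}
In this section we use only the following properties of $L$ and $N$. They are verified in Lemmas~\ref{lem:N} and~\ref{lem:L}.

The operator $L$ is self-adjoint on $(\cH^0,[\cdot,\cdot])$ with compact resolvent. For some $c_0$, the operator $\cL=L+c_0$ satisfies $\cL\ge1$ and $D(\cL^{j/2})=\cH^j$, with equivalent norms, for $0\le j\le k+2$. There are $n\ge1$ negative eigenvalues, with orthonormal eigenfunctions
\[
Le_i=-\lambda_i^2e_i,\qquad 0<\lambda:=\lambda_1\le\dots\le\lambda_n .
\]

For some $\theta\in(0,\frac1{k+1}]$, put $\omega(y)=\|y\|_0^\theta\|y\|_{k+1}^{1-\theta}$. Let $y,\tilde y$ be small in $\cH^{k+1}$, let $\psi\in\cH^1$, and write $f=y-\tilde y$ and $\bar\omega=\omega(y)+\omega(\tilde y)$. We assume:
\begin{enumerate}[(N1)]
\item $N(0)=0$ and $\|N(y)-N(\tilde y)\|_0\le C\bar\omega\|f\|_2$.
\item There are bounded symmetric bilinear forms $B_y$ on $\cH^1$, with $B_0=0$, such that $y\mapsto B_y$ is $C^1$ with bounded derivative near $0$ in $\cH^{k-1}$.
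\item With $\bar B=\int_0^1B_{\tilde y+tf}\,dt$,
\[
\bigl|[N(y)-N(\tilde y),\psi]+\bar B(f,\psi)\bigr|\le C\bar\omega\|f\|_1\|\psi\|_0 .
\]
\item If also $y\in\cH^{k+2}$, then $N(y)\in\cH^k$ and
\[
\bigl|[\cL^{k/2}N(y),\psi]+B_y(\cL^{k/2}y,\psi)\bigr|\le C\omega(y)\|y\|_{k+1}\|\psi\|_0 .
\]
\end{enumerate}
Interpolation gives $\|y\|_k\le C\omega(y)$. Hence (N2) and (N3) imply
\begin{equation}\label{weakN}
|[N(y)-N(\tilde y),\psi]|\le C\bar\omega\|f\|_1\|\psi\|_1 .
\end{equation}

Let $\Pi_0$ be the orthogonal projection onto $\ker L$. We give $\cX_0$ and $\cX$ the equivalent Hilbert norms
\begin{equation}\label{norms}
|Z|^2=[\,|L|y,y]+\frac{\lambda^2}{16}[\Pi_0y,y]+[v,v],\qquad \|Z\|=|\cL^{k/2}Z|\ge|Z|,
\end{equation}
with inner products $\langle\cdot,\cdot\rangle$ and $\hi{\cdot,\cdot}$. Put $\omega(Z)=|Z|^\theta\|Z\|^{1-\theta}\le\|Z\|$. Then $\omega(y)+\|v\|_{k-1}\le C\omega(Z)$.

Let $\cA(y,v)=(v,-Ly)$. Let $E^u$ and $E^s$ be spanned by the eigenvectors $(e_i,\lambda_ie_i)$ and $(e_i,-\lambda_ie_i)$ of $\cA$, and let $E^c$ be the orthogonal complement of their sum. The projections $P_u,P_s,P_c$ are orthogonal for both inner products. We write $Q=P_s+P_c$ and $z=QZ$. The operator $\cA$ is skew on the positive spectral part of $L$ and negative on $E^s$. For $Z$ in its domain in the respective space, this gives
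\begin{equation}\label{lin}
\langle\cA z,z\rangle\le\frac\lambda8|z|^2,\qquad
\hi{\cA z,z}\le K(Z):=\frac{c_0^k\lambda^2}{16}\bigl|[\Pi_0y,v]\bigr|\le\frac\lambda8\|z\|^2 .
\end{equation}

\begin{proposition}[Threshold graph]\label{prop:graph}
Let $\delta_0>0$ be sufficiently small, and let $\mathcal B=\{z\in Q\cX:\|z\|\le\delta_0\}$. Every datum with $\|Z_0\|<\delta_0$ generates a unique solution of \eqref{wave}, which continues until $\|Z\|$ reaches $\delta_0$. There is a map $g:\mathcal B\to E^u$ with
\begin{equation}\label{g}
g(0)=0,\qquad |g(z)-g(\tilde z)|\le C(\|z\|+\|\tilde z\|)\,|z-\tilde z|,
\end{equation}
such that $\bd=P_uZ-g(QZ)$ satisfies
\begin{equation}\label{ode}
|\dot\bd-\cA\bd|\le C\omega(Z)|\bd|\qquad\text{for a.e. }t
\end{equation}
along every solution with $\|Z(t)\|<\delta_0$. The constant $C$ is independent of $\delta_0$.
\end{proposition}

The set $\mathcal B$ is closed and convex in $\cX_0$. Let $\pi$ be the nearest-point projection onto $\mathcal B$ for the norm $|\cdot|$, and put $G(Z)=z-\pi z$. The map $\pi$ is nonexpansive. Hence $G$ is $2$-Lipschitz in $\cX_0$ and
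\begin{equation}\label{G1}
\langle G(Z)-G(\tilde Z),z-\tilde z\rangle\ge0 .
\end{equation}
Since $\|\pi z\|\le\delta_0$, and $\pi z=z$ on $\mathcal B$,
\begin{equation}\label{G2}
\|G(Z)\|\le2\|z\|,\qquad \hi{G(Z),z}\ge\|z\|(\|z\|-\delta_0)_+ .
\end{equation}
We study the damped equation
\begin{equation}\label{mod}
\dot Z=\cA Z+(0,N(y))-\lambda G(Z),
\end{equation}
which coincides with \eqref{wave} when $\|z\|\le\delta_0$. A solution of \eqref{mod} that is small and weakly continuous in $\cX$ is $C^1$ in $\cX_0$. By interpolation, its first component is $C^1$ in $\cH^{k-1}$, with $\|y_t\|_{k-1}\le C\omega(Z)$. The constants in the next two lemmas do not depend on $\delta_0$.

\begin{lemma}[Differences]\label{lem:diff}
Let $Z,\tilde Z$ solve \eqref{mod} and be small and weakly continuous in $\cX$. Put $W=Z-\tilde Z=(f,f_1)$ and $\bar\omega=\omega(Z)+\omega(\tilde Z)$. Then $|\bar B(f,f)|\le C\bar\omega|W|^2$, and
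\begin{align}
|P_u\dot W-\cA P_uW|&\le C\bar\omega|W|,\label{d1}\\
\frac12\frac d{dt}\bigl(|QW|^2+\bar B(f,f)\bigr)&\le\frac\lambda8|QW|^2+C\bar\omega|W|^2 .\label{d2}
\end{align}
Moreover, $|W(t)|\le Ce^{C|t|}|W(0)|$.
\end{lemma}
\begin{proof}
The first bound follows from (N2), and \eqref{d1} follows from \eqref{weakN} and $P_uG=0$. Using \eqref{weakN} and (N2) again,
\begin{align*}
\frac12\frac d{dt}|QW|^2&=\langle\cA QW,QW\rangle-\lambda\langle G(Z)-G(\tilde Z),QW\rangle\\
&\qquad+[N(y)-N(\tilde y),f_1]+O(\bar\omega|W|^2),\\
\frac12\frac d{dt}\bar B(f,f)&=\bar B(f,f_1)+O(\bar\omega|W|^2).
\end{align*}
In the last line we used $\|f_t-f_1\|_1\le C|W|$. Adding these identities and applying (N3), \eqref{lin}, and \eqref{G1} proves \eqref{d2}. The same identities bound the absolute value of the derivative of $|W|^2+\bar B(f,f)$ by $C|W|^2$. Gronwall's inequality gives the last claim.
\end{proof}

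\begin{lemma}[Existence and high-order energy]\label{lem:exist}
There are $r_0,T_0>0$ such that, for $\|Z_0\|\le r_0$, equation \eqref{mod} has a unique solution $Z\in C([-T_0,T_0];\cX)$. The functional
\[
\cE(Z)=\|z\|^2+B_y(\cL^{k/2}y,\cL^{k/2}y)=\|z\|^2+O(\|Z\|^3)
\]
satisfies, with $D^+$ the upper right derivative,
\begin{equation}\label{energy}
\frac12D^+\cE\le K(Z)-\lambda\|z\|(\|z\|-\delta_0)_++C\omega(Z)\|Z\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Project the datum and the right side of \eqref{mod} onto the first $j$ eigenfunctions of $L$, with $j\ge n$. This gives a locally Lipschitz ordinary differential equation, with solution $Z^j$. The projection is orthogonal for both inner products and commutes with $Q$. Omitting $j$, we have by (N1), (N2), and \eqref{G2},
\begin{align*}
\frac12\frac d{dt}\|z\|^2&=\hi{\cA z-\lambda G(Z),z}+[\cL^{k/2}N(y),\cL^{k/2}v]+O(\omega(Z)\|Z\|^2),\\
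\frac12\frac d{dt}B_y(\cL^{k/2}y,\cL^{k/2}y)&=B_y(\cL^{k/2}y,\cL^{k/2}v)+O(\omega(Z)\|Z\|^2).
\end{align*}
By (N4), each $Z^j$ satisfies \eqref{energy}. Also $\cE_1=\cE+\|P_uZ\|^2\asymp\|Z\|^2$ satisfies $|\dot\cE_1|\le C\cE_1$. Thus $\|Z^j\|\le2\|Z_0\|$ on a fixed interval $[-T_0,T_0]$, and $\dot Z^j$ is bounded in $\cX_0$. A subsequence converges uniformly in $\cH^k\times\cH^{k-1}$. By (N1), its limit $Z$ solves \eqref{mod}. It is weakly continuous in $\cX$, and it is unique by Lemma~\ref{lem:diff}.

As $j\to\infty$ and $t\to0$ jointly, we have $Z^j(t)\rightharpoonup Z_0$ in $\cX$, $B_{y^j(t)}\to B_{y_0}$ in norm, and $\cE_1(Z^j(t))\to\cE_1(Z_0)$. With its coefficient frozen at $y_0$, the functional $\cE_1$ is the square of an equivalent Hilbert norm. So this joint convergence is strong in $\cX$, and therefore $Z$ is continuous in $\cX$ at $t=0$.

Now integrate \eqref{energy} for $Z^j$ over $[0,t]$. The right side of \eqref{energy} is continuous on $\cX$, and $\cE$ is weakly lower semicontinuous on a small ball. Letting $j\to\infty$ and then $t\downarrow0$ proves \eqref{energy} for $Z$ at $t=0$. By uniqueness, after decreasing $r_0$, both arguments can be restarted at any time.
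\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Existence and continuation follow from Lemma~\ref{lem:exist}.

\emph{Step 1: each fiber contains a bounded orbit.}
Fix $z_0\in\mathcal B$, and solve \eqref{mod} with datum $z_0+z_u$, where $z_u\in E^u$ and $|z_u|\le\delta_0$. In the region $|P_uZ|\le\delta_0$, $2\delta_0\le\|z\|\le4\delta_0$, the right side of \eqref{energy} is at most $-\frac38\lambda\|z\|^2+C\delta_0^3<0$. So $\cE$ cannot cross the level $9\delta_0^2$, and $\|z\|<4\delta_0$ as long as $|P_uZ|\le\delta_0$.

When $|P_uZ|=\delta_0$, estimate \eqref{d1} with $\tilde Z=0$ gives $\frac d{dt}|P_uZ|\ge\lambda\delta_0-C\delta_0^2>0$. Suppose that this level is reached for every $z_u$. By transversality and Lemma~\ref{lem:diff}, the first such time depends continuously on $z_u$. The value of $P_uZ$ at that time then defines a retraction of a ball in $E^u$ onto its boundary, which is impossible. Hence some $z_u$ yields a solution with $\|Z(t)\|\le C_0\delta_0$ for all $t\ge0$, where $C_0$ is a fixed constant. Call any solution of \eqref{mod} with this bound \emph{trapped}.

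\emph{Step 2: trapped orbits form a graph.}
For two trapped solutions, put $\mathcal C=|P_uW|^2-|QW|^2-\bar B(f,f)$. Lemma~\ref{lem:diff} gives
\[
\frac12\dot{\mathcal C}\ge\lambda|P_uW|^2-\frac\lambda8|QW|^2-C\delta_0|W|^2\ge\frac\lambda2\mathcal C .
\]
Since $\mathcal C$ is bounded, it is never positive. Therefore
\begin{equation}\label{cone}
|P_uW(t)|\le2|QW(t)|,\qquad t\ge0 .
\end{equation}
In particular, the vector $z_u=:g(z_0)$ is unique, and $g(0)=0$.

By \eqref{cone} and \eqref{d2}, $|W(t)|\le Ce^{\lambda t/4}|z_0-\tilde z_0|$. Taking $\tilde Z=0$ in \eqref{cone} gives $\|Z\|\le C\|z\|$ on trapped solutions. Then \eqref{energy} and \eqref{lin} give $\|Z(t)\|\le Ce^{\lambda t/4}\|z_0\|$. Integrating \eqref{d1} backward from infinity, we find
\[
|P_uW(0)|\le C\int_0^\infty e^{-\lambda t}\bar\omega|W|\,dt\le C(\|z_0\|+\|\tilde z_0\|)|z_0-\tilde z_0| .
\]
This is \eqref{g}.

\emph{Step 3: the equation for $\bd$.}
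The function $\bd(t)$ is locally Lipschitz, by \eqref{g} and because $Z$ is $C^1$ in $\cX_0$. Let $t_0$ be a point of differentiability. Let $\tilde Z$ be the trapped solution starting at time $t_0$ from $Z(t_0)-\bd(t_0)$. For $t$ slightly larger than $t_0$, continuity in $\cX$ gives $Q\tilde Z(t)\in\mathcal B$. Time translates of trapped solutions are trapped, so $P_u\tilde Z(t)=g(Q\tilde Z(t))$. Hence
\[
|\bd(t)-P_uW(t)|\le2|QW(t)| .
\]
At $t_0$ both damping terms vanish, $\omega(\tilde Z)\le C\omega(Z)$, and $W=\bd$ lies in the finite-dimensional space $E^u$. So (N1) gives $|\dot W-\cA\bd|\le C\omega(Z)|\bd|$ at $t_0$. Since $QW(t_0)=0$ and $Q\cA\bd=0$, taking right difference quotients proves \eqref{ode}.
\end{proof}

\section{Main results}\label{sec:main}
We use the norms \eqref{norms}, the rates $\lambda_i$, and the projections of Section~\ref{sec:abs} for the operator \eqref{L}. The exponent $\theta$ is that of Lemma~\ref{lem:N}. The number $\lambda_1^2$ is called $\mu_1$ in \cite{LW}.

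\begin{theorem}[Every datum off the threshold escapes]\label{thm:threshold}
Assume \eqref{P} and $n=n^u(\mu)\ge1$. There are $\delta_0>0$ and a map $g:\mathcal B\to E^u$ satisfying \eqref{g} with the following properties. On $\mathcal O=\{Z\in\cX:\|Z\|<\delta_0\}$ put
\[
\bd(Z)=P_uZ-g(QZ),\qquad d(Z)=|\bd(Z)|,\qquad \cM=\{Z\in\mathcal O:d(Z)=0\}.
\]
\begin{enumerate}[(i)]
\item Every $Z_0\in\mathcal O$ generates a unique solution, which continues until it reaches $\partial\mathcal O$. While in $\mathcal O$, it lies on $\cM$ either at all times or at no time.
\item If $\|Z_0\|<\delta\le\delta_0$ and $Z_0\notin\cM$, then $\|Z(t)\|=\delta$ at some time
\[
0<t\le\frac1{\lambda_1-C\delta}\log\frac{2\delta}{d(Z_0)} .
\]
\end{enumerate}
\end{theorem}

The graph $\cM$ has codimension $n$ and meets each fiber $Z+E^u$ at most once. Its complement is open and dense in $\mathcal O$.

For the next theorem write $\eps=\|Z_0\|$, $d_0=d(Z_0)$, $H_0=H(Z_0)$, and $H_+=\max\{H_0,0\}$. With a small constant $c_*>0$, define
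\begin{equation}\label{Tstar}
(\hat\eps,T_*)=
\begin{cases}
\bigl(\eps,\ c_*\eps^{\theta-1}H_+^{-\theta/2}\bigr),&M'(\mu)\ne0,\\[2pt]
\bigl(\eps^{2/3},\ c_*\eps^{-1/3}\bigr),&M'(\mu)=0 .
\end{cases}
\end{equation}
In the first case $T_*\ge c/\eps$, because $H_0\le C|Z_0|^2$, and $T_*=\infty$ if $H_0\le0$.

\begin{theorem}[Strong-to-weak instability]\label{thm:weak}
Assume \eqref{P} and $n^u(\mu)\ge1$. There are $c_*,\delta_1>0$ such that the following holds for $0<\delta\le\delta_1$ and $0<\eps\le\delta^3$. Let $T\in(0,\infty]$ be the first time at which $d(t):=d(Z(t))$ equals $\delta$.
\begin{enumerate}[(i)]
\item For every finite $t$ with $0\le t\le\min\{T,T_*\}$, the solution exists, lies in $\mathcal O$, and satisfies
\begin{equation}\label{shadow}
\|Z(t)-\bd(t)\|\le C\bigl(\hat\eps+d(t)^{3/2}\bigr),\qquad
C^{-1}d_0e^{\lambda_1t}\le d(t)\le Cd_0e^{\lambda_nt}.
\end{equation}
In particular, $\|Z(t)\|\le C\hat\eps$ up to time $T_*$ if $Z_0\in\cM$.
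\item If $d_0>0$ and $d_0\ge e^{-\lambda_1T_*}$, then $T<T_*$ and
\begin{equation}\label{time}
\frac1{\lambda_n}\log\frac\delta{d_0}-C\le T\le\frac1{\lambda_1}\log\frac\delta{d_0}+C .
\end{equation}
At time $T$,
\begin{equation}\label{escape}
\min\bigl\{\|\rho-\rho_\mu\|_{L^1},\ \|\sqrt\rho\,u\|_{L^2},\ \|\sqrt{\rho_\mu}\,(X-\mathrm{id})\|_{L^2}\bigr\}\ge c\delta .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[The lower-energy class and the cone]\label{cor:LW}
Assume in addition that $M'(\mu)\ne0$. There are $C_1,\delta_2>0$ such that, for $0<\delta\le\delta_2$ and $0<\|Z_0\|\le\delta^3$, the solution exists on $[0,T]$ and satisfies \eqref{escape} in each of the following cases.
\begin{enumerate}[(i)]
\item $H_0<0$. Then $T\le\lambda_1^{-1}\log\bigl(C\delta|Z_0|/|H_0|\bigr)$.
\item $|P_uZ_0|\ge C_1\|Z_0\|\,|Z_0|$. Then $T\le\lambda_1^{-1}\log\bigl(C\delta/|P_uZ_0|\bigr)$.
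\end{enumerate}
\end{corollary}

\begin{remark}
The last quantity in \eqref{escape} is at most $C\|X-\mathrm{id}\|_{W^{1,\infty}}$, so \eqref{escape} implies escape in the sense of \cite{LW}. Case (ii) contains the small data in every cone $|P_uZ_0|\ge\kappa|Z_0|$. The aperture may shrink with the datum, and the escape radius does not depend on it. For $n=1$, \eqref{time} reads $T=\lambda_1^{-1}\log(\delta/d_0)+O(1)$.
\end{remark}

Now let $P=C_\gamma\rho^\gamma$ with $6/5<\gamma<4/3$. Then $n=1$. We may take $e_1\ge0$, since $|e_1|$ also minimizes the Rayleigh quotient of \eqref{L}. We say that $Z_0$ lies \emph{above} or \emph{below} $\cM$ according as $\bd(Z_0)$ is a positive or a negative multiple of $(e_1,\lambda_1e_1)$. Put
\[
\cT=\frac12\int\rho|u|^2,\qquad \cU=\int\Phi(\rho),\qquad
\cW=-\frac12\int\rho V,\qquad I=\int\rho|x|^2 ,
\]
and let $\cU_\mu,\cW_\mu$ be the equilibrium values. The following class contains the classical physical-vacuum solutions and also permits loss of energy in shocks.

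\begin{definition}[Admissible continuation]
A radial pair $(\rho,u)$ of mass $M(\mu)$ on $[0,T_{\max})$, with $T_{\max}>T$, is an \emph{admissible continuation} if it agrees with the solution on $[0,T]$, $\cW$ is continuous, $I\in W^{2,1}_{\rm loc}$, and for almost every $t$,
\[
\dot I=2\int\rho u\cdot x,\qquad \tfrac12\ddot I=2\cT+3(\gamma-1)\cU-\cW,\qquad
\cT+\cU-\cW\le\cU_\mu-\cW_\mu+H_0 .
\]
\end{definition}

\begin{theorem}[The two sides for Lane--Emden stars]\label{thm:LE}
Let $P=C_\gamma\rho^\gamma$ with $6/5<\gamma<4/3$. Let $\delta$ be sufficiently small, and let $Z_0$ be as in Theorem~\ref{thm:weak}(ii). Every admissible continuation has the following properties.
\begin{enumerate}[(i)]
\item If $Z_0$ lies above $\cM$, then $\cW(t)\le\cW_\mu-c\delta$ and $\sqrt{I(t)}\ge c\delta(t-T)$ for all $t\in[T,T_{\max})$.
\item If $Z_0$ lies below $\cM$, there is $T'\le T+C/\delta$ such that $\cW\ge\cW_\mu+c\delta$ on $[T,T')$, and either $T'=T_{\max}$ or $\cW(T')=4\cW_\mu$.
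\end{enumerate}
\end{theorem}

\section{Technical Preliminaries}\label{sec:tech}
Let $\Lambda f=-w^{-1}(\sigma wf')'=-\sigma f''-\tau f'$ be the Jacobi operator.

\begin{lemma}[Weighted calculus]\label{lem:H}
\begin{enumerate}[(i)]
\item Polynomials are dense in $\cH^j$, and $\cH^j=D((1+\Lambda)^{j/2})$ with equivalent norms. Thus the $\cH^j$ form an interpolation scale with compact embeddings.
\item $\|f'\|_j\le C\|f\|_{j+2}$ and $\|\sigma f'\|_j\le C\|f\|_{j+1}$.
\item Let $j>\nu_*$. Then $\cH^j$ is an algebra contained in $C[0,1]$, and $\|f\|_\infty\le C\|f\|_0^{\theta_0}\|f\|_j^{1-\theta_0}$ for some $\theta_0>0$. A smooth function of finitely many elements of $\cH^j$, with values in a compact subset of its domain, lies in $\cH^j$. Its norm is bounded in terms of theirs.
\item If $j>\nu_*$ and $0\le l\le j$, then $\|f\psi\|_l\le C\|f\|_\infty^{1-l/j}\|f\|_j^{l/j}\|\psi\|_l$.
\item $\|\sigma f'\psi'\|_{k-2}\le C\bigl(\|f\|_{k-1}\|\psi\|_{k-2}+\|f\|_{k-2}\|\psi\|_{k-1}\bigr)$.
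\end{enumerate}
\end{lemma}
\begin{proof}
Fix an endpoint, and let $\zeta\in(0,\frac12)$ be the distance to it. Put $\nu=5/2$ at $s=0$ and $\nu=\alpha+1$ at $s=1$. On this half of the interval, $\|f\|_j$ is equivalent to $\sum_{i\le j}\|\zeta^{(\nu+i)/2}f^{(i)}\|_{L^2(d\zeta/\zeta)}$. For $\beta>0$, Hardy's inequality \cite{KMP} reads
\[
\|\zeta^\beta f\|_{L^2(d\zeta/\zeta)}\le C\|\zeta^{\beta+1}f'\|_{L^2(d\zeta/\zeta)}+C|f(1/2)| .
\]
Descending induction on $i$ gives
\begin{equation}\label{hardy}
\|\zeta^\beta f^{(i)}\|_{L^2(d\zeta/\zeta)}\le C\|f\|_j
\quad\text{if } i\le j,\ \ \beta>0,\ \ \beta\ge\beta_{i,j}:=i+\frac{\nu-j}2 .
\end{equation}
For $i<j$ the same bound holds in $L^\infty$, by the Sobolev inequality in the variable $\log\zeta$. Part (ii) follows from \eqref{hardy} and the Leibniz rule.

(i) The orthonormal Jacobi polynomials $p_l$ for the weight $w$ satisfy $\Lambda p_l=l(l+\alpha+\frac52)p_l$. Their derivatives $p_l^{(i)}$, $l\ge i$, form an orthogonal basis of $L^2(\sigma^iw)$ with norms comparable to $(1+l)^i$; see \cite[Chapter~IV]{Sz}. So the two norms are equivalent on polynomials. For density, approximate $f^{(j)}$ by polynomials in $L^2(\sigma^jw)$, integrate $j$ times from $s=1/2$, and apply Hardy's inequality.

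(iii) Since $\beta_{1,j}<1$, we have $|f'|\le C\zeta^{-\beta}\|f\|_j$ for some $\beta<1$. Hence $f$ is H\"older continuous. If $\|f\|_j=1$, then $|f|\ge\|f\|_\infty/2$ on an interval whose length, and therefore whose $w$-measure, is at least a constant times a fixed power of $\|f\|_\infty$. This proves the interpolation inequality.

The $l$th derivative of a composition, $1\le l\le j$, is a sum of bounded functions times products $\prod_rf_r^{(i_r)}$ with $i_r\ge1$ and $\sum i_r=l$. A single factor is controlled directly. If there are several, then all $i_r<j$, and $\nu<j$ gives
\[
\sum_r(\beta_{i_r,j})_+<\frac{\nu+l}2 .
\]
We can therefore divide the weight $\zeta^{(\nu+l)/2}$ among the factors and apply \eqref{hardy}, once in $L^2$ and otherwise in $L^\infty$. The algebra property is a special case.

(iv) Multiplication by $f$ has norm at most $\|f\|_\infty$ on $\cH^0$ and at most $C\|f\|_j$ on $\cH^j$. Now interpolate.

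(v) Put $j=k-2$, so that $j\ge4$ and $j-1>\nu$. For $l\le j$, the $l$th derivative of $\sigma f'\psi'$ is a sum of terms $O(\zeta^e)f^{(i_1)}\psi^{(i_2)}$ with $e\in\{0,1\}$, $i_1,i_2\ge1$, and $i_1+i_2\le l+1+e$. By symmetry assume $i_2\le i_1$. Then $i_1\le j+1$ and $i_2<j$. The available exponent is $\beta=(\nu+l)/2+e$. Both $\beta_{i_1,j+1}$ and $\beta_{i_2,j}$ are smaller than $\beta$, and
\[
\beta_{i_1,j+1}+\beta_{i_2,j}\le\beta+\frac{\nu+1-j}2<\beta .
\]
Apply \eqref{hardy} to $f$ in $L^2$ and to $\psi$ in $L^\infty$.
\end{proof}

By \eqref{k}, parts (ii) and (iii) give $\cH^{k-1}\subset C^1[0,1]$ and $\cH^{k+1}\subset C^2[0,1]$.

\begin{lemma}[Regularity of the star]\label{lem:star}
The functions $\phi$ and $\Gamma$ belong to $\cH^k$ and are positive on $[0,1]$.
\end{lemma}
\begin{proof}
Put $h=\Phi'(\rho_\mu)=\alpha\int_0^{\rho_\mu^{1/\alpha}}\Omega$. Inverting this relation gives $\rho_\mu^{1/\alpha}=h\Theta(h)$ with $\Theta$ smooth and positive. By $\Delta h=-4\pi\rho_\mu$ and elliptic regularity, the radial function $h$ is smooth in $S_\mu$. It is therefore smooth in $s\in[0,1)$, and so are $\phi$ and $\Gamma$. The function $\Gamma$ is continuous and positive on $[0,1]$. With $\zeta=1-s$,
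\[
h_1:=\frac h\zeta=\frac{R^2}2\int_0^1\Gamma(1-t\zeta)\,dt,\qquad
\phi=h_1\Theta(\zeta h_1),\qquad
(s^{3/2}\Gamma)'=2\pi s^{1/2}\zeta^\alpha\phi^\alpha .
\]
Thus $\phi$ is continuous and positive as well.

Suppose that $(\zeta\partial_\zeta)^i\Gamma$ is bounded near $\zeta=0$ for $i\le j$. The first two identities give the same for $h_1$ and $\phi$. The third then gives it for $\Gamma$ with $i=j+1$. By induction, $|\partial_\zeta^j(\zeta^\alpha\phi^\alpha)|\le C_j\zeta^{\alpha-j}$ for all $j$. Hence each of $\Gamma$ and $h_1$ is a smooth function plus a remainder whose $j$th derivative is $O(\zeta^{\alpha+1-j})$. Such a remainder lies in $\cH^k$, because $k<3\alpha+3$. Finally $\phi\in\cH^k$ by Lemma~\ref{lem:H}(iii).
\end{proof}

The next lemma is proved in Section~\ref{sec:N}.

\begin{lemma}[Nonlinear estimates]\label{lem:N}
For some $\theta>0$, the nonlinearity in \eqref{wave} satisfies {\rm(N1)--(N4)} with
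\[
B_y(f,\psi)=\int_0^1\bigl(A(\xi,y,y')-A^0\bigr)\sigma f'\psi'\,\varpi\,ds .
\]
\end{lemma}

\section{Escape from Nonrotating Stars}\label{sec:proofs}

\subsection{Properties of the linearized operator}

\begin{lemma}\label{lem:L}
The operator \eqref{L}, with domain $\cH^2$, has the properties assumed in Section~\ref{sec:abs}, with $n=n^u(\mu)$. If $M'(\mu)\ne0$, then $\ker L=\{0\}$.
\end{lemma}
\begin{proof}
Take $c_0=1+\|q\|_\infty$. Lemmas~\ref{lem:H} and~\ref{lem:star} show that $A^0$, $1/A^0$, $F_p^0$, and $q$ lie in $\cH^k$. Write
\[
\cL=A^0(1+\Lambda)-(F_p^0-A^0\tau)\partial_s+(q+c_0-A^0).
\]
Let $0\le j\le k$. As operators $\cH^{j+2}\to\cH^j$, the first term is an isomorphism and the last is compact. By Lemma~\ref{lem:end}, the coefficient $F_p^0-A^0\tau$ vanishes at both endpoints. It is therefore an $\cH^k$ limit of polynomials divisible by $\sigma$. Lemma~\ref{lem:H}(ii),(iv) shows that the middle term is a norm limit of compact operators. So $\cL$ is Fredholm of index zero.

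Integration by parts for polynomials, followed by density, shows that $\cL$ is symmetric, that $\cL\ge1$, and that $[\cL f,f]\asymp\|f\|_1^2$. Hence $\cL:\cH^{j+2}\to\cH^j$ is an isomorphism. In particular it is self-adjoint with compact resolvent and form domain $\cH^1$. The other domains follow by induction.

For $f\in\cH^1$ put $\varsigma_f=-\nabla\cdot(\rho_\mu fx)$. By \eqref{hardy},
\[
\|\varsigma_f\|_{X_\mu}^2\le C\int_0^1(\sigma f'^2+\sigma^{-1}f^2)w\,ds\le C\|f\|_1^2 .
\]
Linearizing $X_{tt}=-\nabla(\Phi'(\rho)+V)\circ X$ gives $(Lf)x=\nabla L_\mu\varsigma_f$ for polynomials $f$. By density, the identities $\int\varsigma_f=0$ and $[Lf,\psi]=\langle L_\mu\varsigma_f,\varsigma_\psi\rangle$ hold on $\cH^1$, the second in the sense of forms.

The map $f\mapsto\varsigma_f$ is injective, since $(r^3\rho_\mu)^{-1}\notin\cH^0$. Its range contains every radial function in $C_c^\infty(S_\mu\setminus\{0\})$ of mean zero, so it is dense in the mean-zero subspace of $X_\mu$. Theorem~\ref{thm:LZ} now gives $n=n^u(\mu)$. If $Lf=0$, then $L_\mu\varsigma_f$ is constant, so $\varsigma_f$ is a multiple of $\partial_\mu\rho_\mu$. It has mean zero, and therefore vanishes when $M'(\mu)\ne0$.
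\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}
\begin{proof}
Lemmas~\ref{lem:N} and~\ref{lem:L} allow us to apply Proposition~\ref{prop:graph}. On $E^u$ the operator $\cA$ is symmetric with eigenvalues $\lambda_i$. So \eqref{ode} gives, almost everywhere,
\begin{equation}\label{dd}
(\lambda_1-C\omega(Z))\,d\le\dot d\le(\lambda_n+C\omega(Z))\,d .
\end{equation}
This proves (i). As long as $\|Z\|<\delta$, we have $d(0)e^{(\lambda_1-C\delta)t}\le d(t)\le2|Z(t)|<2\delta$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
\begin{proof}
We use a continuity argument. Suppose that, on an interval $[0,t_1]$ with $t_1\le\min\{T,T_*\}$, the solution lies in $\mathcal O$ and
\begin{equation}\label{boot}
\|z\|\le2\hat\eps+d .
\end{equation}
This holds strictly at $t=0$. Since $Z=z+g(z)+\bd$ and $\hat\eps\le\delta^2$,
\[
\|Z\|\le C(\hat\eps+d)\le C\delta<\delta_0/2 .
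\]
By \eqref{dd}, $\dot d\ge\lambda d/2$. Thus $d$ is nondecreasing, and $\int_0^td^\beta\le C_\beta d(t)^\beta$ for each $\beta>0$. We claim that
\begin{equation}\label{claim}
\int_0^t\omega(Z)\le C,\qquad
\int_0^t\bigl(K(Z)+\omega(Z)\|Z\|^2\bigr)\le C(c_*+\eps^{1/6})\hat\eps^2+Cd(t)^3 ,
\end{equation}
with $C$ independent of $c_*\le1$.

\emph{The case $M'(\mu)\ne0$.} Here $\Pi_0=0$ and $K=0$. By \eqref{DH} and \eqref{weakN},
\[
H_0=H(Z)=\tfrac12|P_cZ|^2+O\bigl(|P_uZ|\,|P_sZ|\bigr)+O(\delta|Z|^2).
\]
Also $|P_uZ|\le d+C\delta|Z|$ by \eqref{g}. Hence $|Z|\le C(\sqrt{H_+}+d+|P_sZ|)$. By \eqref{weakN},
\[
D^+|P_sZ|\le-\lambda|P_sZ|+C\delta|Z|\le-\tfrac\lambda2|P_sZ|+C(\sqrt{H_+}+d).
\]
It follows that
\begin{equation}\label{low}
|Z(t)|\le C\bigl(\eps e^{-\lambda t/2}+\sqrt{H_+}+d(t)\bigr).
\end{equation}
On the initial interval where $d\le\eps$, which may be empty, we have $\|Z\|\le C\eps$. By \eqref{low} and \eqref{Tstar}, the integral of $\omega(Z)$ over its intersection with $[0,t]$ is at most
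\[
C\eps^{1-\theta}\bigl(\eps^\theta+H_+^{\theta/2}t\bigr)\le C(\eps+c_*).
\]
On the remaining interval, $\omega(Z)\le\|Z\|\le Cd$. These two estimates give \eqref{claim}.

\emph{The case $M'(\mu)=0$.} Now $t\le c_*\eps^{-1/3}$ and $\hat\eps=\eps^{2/3}$. Therefore
\[
\int_0^t\|Z\|\le C,\qquad \int_0^t\|Z\|^2\le C(\eps+d(t)^2),\qquad
\int_0^t\|Z\|^3\le C(\eps^{5/3}+d(t)^3).
\]
Since $\Pi_0v_t=\Pi_0N(y)$, we get $\|\Pi_0v\|_0\le C(\eps+d^2)$. Hence $K\le C(\hat\eps+d)(\eps+d^2)$, and Young's inequality gives
\[
\int_0^tK\le C\bigl(c_*\hat\eps^2+\eps d+\hat\eps d^2+d^3\bigr)
\le C\bigl(c_*\hat\eps^2+\eps^{3/2}+d^3\bigr),
\]
where $d=d(t)$. As $\eps^{3/2}=\eps^{1/6}\hat\eps^2$, this proves \eqref{claim}.

\emph{Closing the argument.} Integrate \eqref{energy} and use \eqref{claim}. For small $c_*$ and $\delta_1$ we obtain
\[
\|z(t)\|^2\le2\hat\eps^2+Cd(t)^3 .
\]
This strictly improves \eqref{boot}. Hence the solution and the estimates extend up to $\min\{T,T_*\}$. The first bound in \eqref{shadow} follows. The second follows from \eqref{dd} and \eqref{claim}. This proves (i).

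In (ii), the lower bound for $d$ rules out $T\ge T_*$ once $C\delta<1$. Then \eqref{shadow} gives \eqref{time}, and also
\begin{equation}\label{exit}
Z(T)=\bd(T)+O_{\cX}(\delta^{3/2}),\qquad |\bd(T)|=\delta .
\end{equation}
Both components of $\bd(T)$ lie in $\operatorname{span}\{e_i\}$ and have norm comparable to $\delta$. The last two quantities in \eqref{escape} equal $[v,v]^{1/2}$ and $[y,y]^{1/2}$, so they are at least $c\delta$.

For the density, fix a compact subinterval of $(0,1)$ on which no nonzero element of $\operatorname{span}\{e_i\}$ vanishes identically. By \eqref{exit}, $|y(T,s)|\ge c\delta$ at some point $s=r^2/R^2$ of this interval. The ball of radius $r(1+y(T,s))$ has mass $m_\mu(r)$ for the density $\rho(T)$, and mass $m_\mu(r(1+y(T,s)))$ for $\rho_\mu$. These masses differ by at least $c\delta$. This proves \eqref{escape}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:LW}}
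\begin{proof}
Consider first a point of $\cM$ with norm at most $\delta_1^3$ and with $H\le0$. For this datum $T=T_*=\infty$, and \eqref{low} shows that $|Z(t)|\to0$. So its energy is zero. Thus $H\ge0$ on $\cM$ near the origin.

In case (i), apply this to $\tilde Z_0=Z_0-\bd(Z_0)\in\cM$. By \eqref{DH} and \eqref{weakN}, we have $|DH(Z)W|\le C|Z|\,|W|$ for small $Z\in\cX$. Therefore
\[
|H_0|\le H(\tilde Z_0)-H(Z_0)\le C|Z_0|\,d_0 .
\]
Hence $d_0>0$. Since $T_*=\infty$, Theorem~\ref{thm:weak}(ii) applies and gives the stated time.

In case (ii), for $C_1$ large, \eqref{g} gives $d_0\ge\frac12|P_uZ_0|\ge|Z_0|^2$. Also $T_*\ge c|Z_0|^{-\theta}$. So $d_0\ge e^{-\lambda_1T_*}$ when $\delta_2$ is small, and Theorem~\ref{thm:weak}(ii) applies again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LE}}
\begin{proof}
Put $\eta=3(\gamma-1)\in(\frac35,1)$. We use the following result of Cheng, Cheng, and Lin \cite[Section~4]{CCL}. Among the nonzero nonnegative radial $\rho\in L^1\cap L^\gamma$ with $\eta\cU=\cW$, the star $\rho_\mu$ minimizes $\cU-\cW+\frac{M(\mu)}R\int\rho$.

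Let $\rho$ have mass $M(\mu)$. The dilation $\ell^3\rho(\ell x)$ multiplies $\cU$ by $\ell^\eta$ and $\cW$ by $\ell$. It meets the constraint when $\ell^{1-\eta}=\eta\cU/\cW$, and minimality then gives $\ell\cW\ge\cW_\mu$. Equivalently,
\begin{equation}\label{HLS}
\eta\cU\ge\cW_\mu\zeta^\eta,\qquad \zeta:=\cW/\cW_\mu .
\end{equation}

Let $\Sigma=\sqrt I$ and $\widetilde H=H_0-\frac12\dot\Sigma^2$. The Cauchy--Schwarz inequality gives $\dot\Sigma^2\le2\cT$, and the virial identity becomes
\begin{equation}\label{virial}
\Sigma\ddot\Sigma=2\cT-\dot\Sigma^2+\eta\cU-\cW .
\end{equation}
The function $f_1(\zeta)=\zeta^\eta/\eta-\zeta$ has its maximum at $\zeta=1$, and $\cU_\mu-\cW_\mu=\cW_\mu f_1(1)$. The energy inequality and \eqref{HLS} give $\cW_\mu(f_1(\zeta)-f_1(1))\le\widetilde H$. By continuity this holds at every time. Consequently,
\begin{equation}\label{barrier}
\widetilde H\le-c\delta^2\quad\Longrightarrow\quad|\zeta-1|\ge c'\delta .
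\end{equation}

In Lagrangian variables, $\Sigma\dot\Sigma=[1+y,v]$ and $\cW=\int_{S_\mu}\rho_\mu m_\mu/(r(1+y))\,dx$. The sign of $\bd$ is constant on $[0,T]$. Use the upper sign for data above $\cM$ and the lower sign for data below. Then \eqref{exit}, $e_1\ge0$, and $H_0\le C\delta^6$ give
\[
\pm\dot\Sigma(T)\ge c\delta,\qquad \pm(1-\zeta(T))>0,\qquad \widetilde H(T)\le-c\delta^2 .
\]

(i) As long as $\zeta<1$, \eqref{virial} and \eqref{HLS} give $\Sigma\ddot\Sigma\ge\cW_\mu(\zeta^\eta-\zeta)\ge0$. Thus $\dot\Sigma\ge\dot\Sigma(T)\ge c\delta$ and $\widetilde H\le\widetilde H(T)$. By \eqref{barrier}, $\zeta\le1-c'\delta$. So this regime persists up to $T_{\max}$.

(ii) Bound $\cT$ in \eqref{virial} by the energy inequality, and then use \eqref{HLS}:
\[
\Sigma\ddot\Sigma\le2\widetilde H-\cW_\mu\bigl(f_2(\zeta)-f_2(1)\bigr),\qquad
f_2(\zeta)=\frac{2-\eta}\eta\zeta^\eta-\zeta .
\]
The inequality $f_2(4)\ge f_2(1)$ is equivalent to $\eta\log4\ge\log\frac{2+2\eta}{2-\eta}$. This holds for $\eta\in[\frac12,1]$, since the right side is convex there and the two sides agree at both ends. By concavity, $f_2\ge f_2(1)$ on $[1,4]$.

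Hence $\ddot\Sigma<0$ as long as $1<\zeta<4$, $\dot\Sigma<0$, and $\widetilde H<0$. In this regime $\dot\Sigma\le-c\delta$ and $\widetilde H\le\widetilde H(T)$, so $\zeta\ge1+c'\delta$ by \eqref{barrier}. The regime can therefore end only at $\zeta=4$ or at $T_{\max}$. Since $\Sigma>0$, it lasts at most $\Sigma(T)/(c\delta)\le C/\delta$.
\end{proof}

\section{Proof of Lemma~\ref{lem:N}}\label{sec:N}
\begin{proof}
Put $\varkappa=A/A^0$ and $\by=(y,y',Ly)$. Eliminating $\sigma y''$ by means of \eqref{L} gives $N(y)=\cN(\xi,\by)$, where
\[
\cN(\xi,y,p,\ell)=(1-\varkappa)\ell+F-\varkappa(F_p^0p+F_y^0y).
\]
This function is smooth and vanishes to second order at $\by=0$, for every $\xi$. Write $\omega=\omega(y)$ and $\mathfrak n=\|y\|_{k+1}$. Lemma~\ref{lem:H} and interpolation give, for $\theta$ small,
\begin{equation}\label{sizes}
\|\by\|_{k-1}\le C\mathfrak n,\qquad \|\by\|_{k-2}\le C\|y\|_k\le C\omega,\qquad \|y\|_{C^2}\le C\omega .
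\end{equation}
Property (N2) follows from $\cH^{k-1}\subset C^1[0,1]$.

\medskip\noindent\emph{The boundary cancellation.}
Along $y$ we have $\cN_\ell=1-\varkappa$ and
\[
\cN_p=A_p\,\sigma y''+(F_p-\varkappa F_p^0).
\]
The term in parentheses vanishes when $y=p=0$, so its $C^1[0,1]$ norm is at most $C\|y\|_{C^2}$. By Lemma~\ref{lem:end}, it also vanishes at both endpoints. Therefore
\begin{equation}\label{Np}
|\cN_p|\le C\sigma\|y\|_{C^2},\qquad \|\cN_y\|_\infty+\|1-\varkappa\|_{C^1}\le C\|y\|_{C^2}.
\end{equation}
For $f\in\cH^2$ and $\psi\in\cH^1$, apply the divergence form in \eqref{L} with the test function $(1-\varkappa)\psi\in\cH^1$. This gives
\begin{equation}\label{parts}
\bigl|[(1-\varkappa)Lf,\psi]+B_y(f,\psi)\bigr|\le C\|y\|_{C^2}\|f\|_1\|\psi\|_0 .
\end{equation}
With $f=y-\tilde y$, the difference $N(y)-N(\tilde y)$ is the average of $\cN_yf+\cN_pf'+(1-\varkappa)Lf$ over the segment from $\tilde y$ to $y$. On that segment the $C^2$ norm is at most $C\bar\omega$. So \eqref{Np} and \eqref{parts} prove (N1) and (N3).

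\medskip\noindent\emph{One application of $\cL$.}
Let $y\in\cH^{k+2}$. Then $\by\in\cH^k$, so $N(y)\in\cH^k$. Put $L_0=L-q$ and $\Xi=(\xi,\by)$. The chain rule gives
\[
L_0N(y)=\sum_i\partial_i\cN\,L_0\Xi_i-A^0\sum_{i,j}\partial_i\partial_j\cN\;\sigma\Xi_i'\Xi_j' .
\]
We estimate in the algebra $\cH^{k-2}$. By Taylor's formula, Lemma~\ref{lem:H}(iii), and \eqref{sizes},
\[
\cN,\ \cN_\xi,\ \cN_{\xi\xi}=O(\omega^2),\qquad
\cN_\by,\ \cN_{\xi\by}=O(\omega),\qquad \cN_{\by\by}=O(1).
\]
By Lemmas~\ref{lem:star} and~\ref{lem:H}(v),
\[
L_0\xi,\ \sigma\xi_i'\xi_j'=O(1),\qquad
\sigma\xi_i'\by_j'=O(\mathfrak n),\qquad \sigma\by_i'\by_j'=O(\omega\mathfrak n).
\]
Since $\cL-L_0$ is multiplication by an element of $\cH^k$, we conclude that
\begin{equation}\label{once}
\|\cL N(y)-\cN_\by\cdot\cL\by\|_{k-2}\le C\omega\mathfrak n .
\end{equation}

\medskip\noindent\emph{Commutators.}
We use the identity
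\begin{equation}\label{comm}
\cL(\varphi f)-\varphi\cL f=(L_0\varphi)f-2A^0\varphi'\,\sigma f' .
\end{equation}
Let $\varphi$ be a component of $\cN_\by$. Then $\|\varphi\|_{k-1}\le C\mathfrak n$ and $\|\varphi\|_{k-2}\le C\|y\|_k$. So $L_0\varphi$ and $A^0\varphi'$ are $O(\mathfrak n)$ in $\cH^{k-3}$ and $O(\|y\|_k)$ in $\cH^0$. Apply Lemma~\ref{lem:H}(iii),(iv) with $j=k-3$, and decrease $\theta$ if necessary. Multiplication by either function then has norm at most $C\omega$ on $\cH^l$, for every $l\le k-4$. For such $l$, the right side of \eqref{comm} has $\cH^l$ norm at most $C\omega\|f\|_{l+1}$. Commuting one factor $\cL$ at a time, we obtain
\[
\|\cL^{k/2-1}(\varphi f)-\varphi\cL^{k/2-1}f\|_0\le C\omega\|f\|_{k-3},\qquad f\in\cH^{k-2}.
\]
Take for $f$ the components of $\cL\by$, whose $\cH^{k-3}$ norms are $O(\mathfrak n)$. Together with \eqref{once}, this gives
\begin{equation}\label{top}
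\cL^{k/2}N(y)=(1-\varkappa)L\cL^{k/2}y+\cN_p\,\cL^{k/2}(y')+\cN_y\,\cL^{k/2}y+O_{\cH^0}(\omega\mathfrak n).
\end{equation}

The second term on the right appears to lose a derivative. The factor $\sigma$ in \eqref{Np} restores it. Indeed, \eqref{comm} with $\varphi=\sigma$ gives, in the same way,
$\|\cL^{k/2}(\sigma f)-\sigma\cL^{k/2}f\|_0\le C\|f\|_{k-1}$ for $f\in\cH^k$. Hence, by Lemma~\ref{lem:H}(ii),
\[
\|\sigma\cL^{k/2}(y')\|_0\le C\bigl(\|\sigma y'\|_k+\|y'\|_{k-1}\bigr)\le C\mathfrak n .
\]
By \eqref{Np} and \eqref{sizes}, the second and third terms on the right of \eqref{top} are therefore $O(\omega\mathfrak n)$ in $\cH^0$. Applying \eqref{parts} with $f=\cL^{k/2}y$ to the first term proves (N4).
\end{proof}

\end{document}
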